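\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\qbi}[3]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{#3}}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\sel}{Sel}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\res}{Res}

\begin{document}

\title[Complex moments of $p^\ell$-torsion points]{Complex moments of $p^\ell$-torsion points and a functional equation for $u$-averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
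Delaunay and Jouhet computed the moments of the numbers of $p^\ell$-torsion points in the heuristic models for class groups and Tate--Shafarevich groups. Answering a question of Poonen, they proved that the resulting Selmer moments are the same in rank $0$ and in rank $1$. Their exponents are nonnegative integers. We extend their theorem to all complex exponents, with an explicit correction term. We also determine all complex exponents, and all complex values of the rank parameter $u$, for which the underlying functional equation holds at every prime. In particular, Poonen's identity holds at every prime only in the case found by Delaunay and Jouhet. For a real power of the number of $p^\ell$-torsion points, we find the sign of the correction at each prime. With results of Smith, this gives an unconditional statement on $2^\ell$-Selmer groups of quadratic twists.
\end{abstract}

\maketitle

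\section{Introduction}

The heuristics of Cohen and Lenstra \cite{CL}, and Delaunay's version of them for Tate--Shafarevich groups \cite{D1}, attach an average to functions of a finite abelian $p$-group. This average depends on a parameter $u$, which stands for a unit rank or a Mordell--Weil rank. Delaunay and Jouhet \cite{DJ1} evaluated it on all monomials in the numbers of $p$-torsion, $p^2$-torsion, \dots, $p^\ell$-torsion points. Their main theorem says that the predicted moments of Selmer groups do not distinguish rank $0$ from rank $1$. It is a special case of a functional equation in $u$, which comes from the duality between subgroups and quotients.

We study these averages for arbitrary complex exponents. The formula for the moments survives as a convergent series, but the functional equation acquires a remainder. In the case of ranks $0$ and $1$, we write the remainder as a sum over groups of exponent dividing $p^{\ell-1}$, and every term of this sum vanishes in the situation of \cite{DJ1}. For general real $u$, we obtain a recurrence for the remainder, whose inhomogeneous term is an infinite product times a positive integral. This recurrence gives signs at each prime. It also lets us replace $1/p$ by a real number tending to $1$, and this is how we classify the cases in which the remainder vanishes identically.

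The paper is divided as follows. Section~\ref{averages} defines the averages, discusses earlier work and states the three main theorems. Section~\ref{series} collects the $q$-series identities we need and computes the complex moments. The closed formula for ranks $0$ and $1$ is proved in Section~\ref{groups}. Section~\ref{remainder} establishes the recurrence for the remainder and its consequences on signs, and Section~\ref{vanishing} contains the classification. Section~\ref{selmer} gives consequences on Selmer groups and a remaining question.

\section{$u$-averages with complex exponents and motivations}\label{averages}

We write $\N=\{0,1,2,\dots\}$, and $p$ is a prime. For $0<q<1$ and $k\in\N\cup\{\infty\}$, put $(a)_k=(a;q)_k=\prod_{0\leq j<k}(1-aq^j)$. A group of type $S$ is a finite abelian $p$-group with a non-degenerate alternating pairing, and $\aut^S$ denotes the group of automorphisms that preserve the pairing.

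\subsection{Definitions of the averages}
For $u\geq0$, the $u$-averages of a function $g$ are
\begin{align*}
M_u(g)&=\prod_{j\geq1}(1-p^{-u-j})\sum_H\frac{|H|^{-u}g(H)}{|\aut H|},\\
M_u^S(g)&=\prod_{j\geq1}(1-p^{1-2u-2j})\sum_G\frac{|G|^{1-u}g(G)}{|\aut^S G|}.
\end{align*}
Here $H$ runs over the isomorphism classes of finite abelian $p$-groups, and $G$ over those of groups of type $S$. Fix $\ell\geq1$. To $m=(m_1,\dots,m_\ell)\in\C^\ell$ we associate
$$
x^m(H)=\prod_{i=1}^\ell|H[p^i]|^{m_i},\qquad s_i=m_i+\cdots+m_\ell,\qquad |s|=\sum_{i=1}^\ell s_i=\sum_{i=1}^\ell im_i.
$$
If $r_i=\dim_{\mathbb F_p}p^{i-1}H/p^iH$ is the $p^i$-rank of $H$, then $x^m(H)=p^{\sum s_ir_i}$. Define
\begin{equation}\label{defF}
F_\ell(u,s)=F_\ell(u,s;q)=\sum_{r_1\geq\cdots\geq r_\ell\geq0}(q^{u+r_\ell+1})_\infty\prod_{i=1}^\ell\frac{q^{r_i(r_i+u-s_i)}}{(q)_{r_i-r_{i+1}}},
\end{equation}
with $r_{\ell+1}=0$. This is an entire function of $(u,s)\in\C\times\C^\ell$.

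The joint law of the $p^i$-ranks is given by \cite[Corollary~11]{D2}, restated as \cite[Proposition~13]{DJ1}. The $u$-probability of the ranks $(r_i)$ is the term of index $r$ in $F_\ell(u,0;p^{-1})$. For groups of type $S$, the $u$-probability of the ranks $(2r_i)$ is the term of index $r$ in $F_\ell(u-\frac12,0;p^{-2})$. Hence
\begin{equation}\label{MF}
M_u(x^m)=F_\ell(u,s;p^{-1}),\qquad M_u^S(x^m)=F_\ell(u-\tfrac12,s;p^{-2}).
\end{equation}
We use \eqref{MF} to continue both averages to all $u\in\C$.

\subsection{Motivations and main results}
Put
$$
\Delta_p(m)=M_0^S(x^m)-p^{|s|}M_1^S(x^m).
$$
In the model, the two terms are the averages of $\prod_i|\sel_{p^i}(E)|^{m_i}$ over elliptic curves of rank $0$ and of rank $1$. The main theorem of Delaunay and Jouhet \cite[Theorem~1]{DJ1} is that $\Delta_p(m)=0$ for $m\in\N^\ell$. We call the equality $\Delta_p(m)=0$ \emph{Poonen's identity}.

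For $\ell=1$, this coincidence of moments appears in the work of Heath-Brown \cite{HB} and of Poonen and Rains \cite{PR}. For general $\ell$, it has since been explained by the fact that the expected number of surjections onto a group $H$ is $|\sym^2H|$ in both parities; see \cite[Theorem~5.10]{BKLPR}, \cite{EL} and \cite[Theorem~3.1]{NW}. Here $\sym^2H$ is the quotient of $H\otimes H$ by the elements $a\otimes b-b\otimes a$. The extent to which these moments determine a law is studied in \cite{DJ2,W,NW}, and further families of laws with equal moments are built in \cite{FKSW}. All these moments are finite linear combinations of averages of $x^m$ with $m\in\N^\ell$. Real moments of Selmer groups are considered in \cite{KS}, where the question is their order of magnitude.

Our first result extends the theorem of Delaunay and Jouhet to every exponent.

\begin{theorem}\label{closed}
For every prime $p$, every $\ell\geq1$ and every $m\in\C^\ell$,
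$$
\Delta_p(m)=(p^{-1};p^{-2})_\infty\sum_{p^{\ell-1}H=0}\frac{|\sym^2H|}{|\aut H|}\,x^m(H)\prod_{j\geq1}\bigl(1-p^{\,s_{e_j+1}-j+1}\bigr).
$$
The sum converges absolutely. It runs over the groups $H=\bigoplus_{j\geq1}\Z/p^{e_j}\Z$ with $\ell-1\geq e_1\geq e_2\geq\cdots$ and $e_j=0$ for large $j$.
\end{theorem}

If $m\in\N^\ell$, the integers $s_{e_j+1}-j+1$ start at a nonnegative value, decrease by at most $1$ at each step, and tend to $-\infty$. One of them is therefore $0$. Every term of the sum then vanishes, and we recover \cite[Theorem~1]{DJ1}.

The second result gives the exact range of validity of Poonen's identity, and of the functional equation behind it.

\begin{theorem}\label{classification}
Let $\ell\geq1$, $u\in\C$ and $m\in\C^\ell$. The following are equivalent:
\begin{enumerate}
\item[(a)] $M_{-u}(x^m)=p^{u|s|}M_u(x^m)$ for every prime $p$;
\item[(b)] $M^S_{1/2-u}(x^m)=p^{2u|s|}M^S_{1/2+u}(x^m)$ for every prime $p$;
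\item[(c)] $u\in\Z$ or $m\in\N^\ell$.
\end{enumerate}
If $u$ and $m$ are real and \textup{(c)} fails, each of the two equalities holds for at most finitely many primes. In particular, Poonen's identity holds for every prime if and only if $m\in\N^\ell$.
\end{theorem}

The new implication is the necessity of (c). The case $m\in\N^\ell$ follows from \cite[Theorems~5 and~12]{DJ1}, and the case $u\in\Z$ is a shift of indices. We shall see in Section~\ref{groups} that, for $\ell\geq2$, every prime admits non-integral real solutions of Poonen's identity. So no single prime suffices in Theorem~\ref{classification}. A single prime does suffice for the powers of $|G[p^\ell]|$, which are the subject of Poonen's original question. Put $I_0=(-\infty,0)$ and $I_a=(a-1,a)$ for integers $a\geq1$.

\begin{theorem}\label{sign}
Let $p$ be any prime and $u\in\R\setminus\Z$. Suppose that $s_1,\dots,s_\ell$ lie in the same interval $I_a$. Then, in each of \textup{(a)} and \textup{(b)}, the left-hand side minus the right-hand side is nonzero and has the sign of $(-1)^a\sin\pi u$. In particular, for $\kappa\in\R$,
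$$
M_0^S\bigl(|G[p^\ell]|^\kappa\bigr)=p^{\ell\kappa}M_1^S\bigl(|G[p^\ell]|^\kappa\bigr)\quad\Longleftrightarrow\quad\kappa\in\N.
$$
\end{theorem}

\section{$q$-series and complex moments}\label{series}

\subsection{Notations and a transformation}
For $n\in\N\cup\{\infty\}$, let $\qbi nkq=(q^{n-k+1})_k/(q)_k$, with the conventions $q^\infty=0$ and $\infty-k=\infty$. We use the two forms of the $q$-binomial theorem \cite{GR}:
\begin{equation}\label{qbin}
\sum_{k\geq0}\qbi nkq(-z)^kq^{\binom k2}=(z)_n,\qquad
\sum_{k\geq0}\frac{(y)_k}{(q)_k}t^k=\frac{(yt)_\infty}{(t)_\infty}\quad(|t|<1).
\end{equation}
Put
$$
c_k(y)=(-1)^kq^{\binom{k+1}2}\frac{(y)_k}{(q)_k}.
$$
For $q=1/p$, the number $c_k(p^v)$ is the Gaussian coefficient $\qbi vkp$, which is thereby defined for all $v\in\C$. The next lemma is classical in nature (compare the limiting cases of Heine's transformations in \cite{GR}). We include its short proof.

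\begin{lemma}\label{heine}
Let $y,z\in\C$, $n\in\N\cup\{\infty\}$ and $S=\sum_{r\geq0}\qbi nrq q^{r^2}(yz)^r(zq^{r+1})_\infty$. Then
$$
S=(zq^{n+1})_\infty\sum_{k=0}^n\frac{(q)_n}{(q)_{n-k}}c_k(y)z^k=\sum_{k\geq0}c_k(y)z^k(yzq^{n+k+1})_\infty.
$$
\end{lemma}

\begin{proof}
All the series below converge absolutely. Expanding $(y)_k$ by \eqref{qbin} gives
$$
c_k(y)z^k=\sum_{i+l=k}\frac{(yz)^iq^{i^2}}{(q)_i}\cdot\frac{(-zq^{i+1})^lq^{\binom l2}}{(q)_l}.
$$
Insert this in the middle expression. The sum over $l$ produces $\qbi niq(yz)^iq^{i^2}(zq^{i+1})_{n-i}$, which proves the first equality.

In the last expression, also expand $(yzq^{n+k+1})_\infty$ by \eqref{qbin}, with index $j$. The sum over $l$ is now $(zq^{r+1})_\infty$, where $r=i+j$. Since $i^2+ij=r^2-rj$, what remains is
$$
\sum_{r\geq0}\frac{q^{r^2}(yz)^r(zq^{r+1})_\infty}{(q)_r}\sum_{j=0}^r\qbi rjq(-q^{n-r+1})^jq^{\binom j2}.
$$
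The inner sum is $(q^{n-r+1})_r$, so this equals $S$.
\end{proof}

\subsection{Two recurrences}
For $v\in\C$, write $s'+v=(s_1+v,\dots,s_{\ell-1}+v)$. Set $F_0=1$.

\begin{proposition}\label{recurrences}
For $u\in\C$, $s\in\C^\ell$ and $y=q^{-s_\ell}$,
\begin{align}
F_\ell(u,s)&=\sum_{k\geq0}c_k(y)\,q^{uk+k\sum_{i<\ell}(u+k-s_i)}F_{\ell-1}(u+k,s'-k),\label{R1}\\
F_\ell(u,s)&=\sum_{k\geq0}c_k(y)\,q^{uk}F_{\ell-1}(u-s_\ell+k,s'-s_\ell+k).\label{R2}
\end{align}
\end{proposition}

\begin{proof}
Take $z=q^u$ in Lemma~\ref{heine}. For $\ell=1$, both formulas are the case $n=\infty$. For $\ell\geq2$, the factors of \eqref{defF} that involve $r_\ell$ sum to $S/(q)_n$, with $n=r_{\ell-1}$. The second expression for $S$ gives \eqref{R2} directly. The first gives \eqref{R1} after replacing $r_i$ by $r_i+k$ for all $i<\ell$. The Gaussian factors justify the exchanges of summation.
\end{proof}

We deduce the extension of the moment formula \cite[Theorem~12]{DJ1}.

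\begin{corollary}\label{moments}
For all $u\in\C$ and $m\in\C^\ell$, with $n_{\ell+1}=0$,
$$
M_u(x^m)=\sum_{n_1\geq\cdots\geq n_\ell\geq0}\ \prod_{i=1}^\ell p^{-un_i+n_{i+1}(s_i-n_i)}\qbi{s_i-n_{i+1}}{n_i-n_{i+1}}p.
$$
The same formula gives $M_u^S(x^m)$ after replacing $p$ by $p^2$ and $u$ by $u-\frac12$.
\end{corollary}

\begin{proof}
The general term is $O(p^{-\sum n_i^2/2+O(\sum n_i)})$, so the series converges absolutely. Putting $n_\ell=k$ and replacing $n_i$ by $n_i+k$ for $i<\ell$ shows that it satisfies \eqref{R1}. We conclude by induction on $\ell$.
\end{proof}

\noindent{\bf Remark.} For $m\in\N^\ell$, the series terminates and becomes the subgroup-counting polynomial of \cite{DJ1}. Its coefficients are, up to normalization, the $q$-supernomial coefficients of Schilling and Warnaar \cite{SW}. Reflection formulas for related terminating sums appear in \cite{HJ,CH}.

\section{Links with finite abelian groups and proof of Theorem~\ref{closed}}\label{groups}

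In this section $q=1/p$ and $y_i=p^{s_i}$. For integers $n_1\geq\cdots\geq n_\ell\geq0$ of the same parity, put
\begin{equation}\label{defW}
W(n)=\frac{(q;q^2)_\infty\,q^{\sum_i\binom{n_i}2}}{(q)_{n_\ell}\prod_{i<\ell}(q^2;q^2)_{(n_i-n_{i+1})/2}}.
\end{equation}
Let $\varepsilon\in\{0,1\}$. We have $(q^{2r+2\varepsilon+1};q^2)_\infty/(q^2;q^2)_r=(q;q^2)_\infty/(q)_{2r+\varepsilon}$. Setting $n_i=2r_i+\varepsilon$ in \eqref{defF} and \eqref{MF}, we find that $p^{\varepsilon|s|}M_\varepsilon^S(x^m)$ is the sum of $W(n)\prod y_i^{n_i}$ over the $n$ of parity $\varepsilon$. Hence
\begin{equation}\label{Psi}
\Delta_p(m)=\Psi_\ell(y_1,\dots,y_\ell):=\sum_n(-1)^{n_1}W(n)\,y_1^{n_1}\cdots y_\ell^{n_\ell}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{closed}]
By \eqref{qbin}, $\Psi_1(y_1)=(q;q^2)_\infty(y_1)_\infty$. Let $\ell\geq2$. Comparing the coefficients of $t^n$ in
$$
\frac{(-yt)_\infty}{(t^2;q^2)_\infty}=\frac{(-yt)_\infty}{(-t)_\infty}\cdot\frac1{(t)_\infty}
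$$
gives
$$
\sum_{\substack{0\leq j\leq n\\ j\equiv n\ (2)}}\frac{y^jq^{\binom j2}}{(q)_j(q^2;q^2)_{(n-j)/2}}=\sum_{k=0}^n\frac{(-1)^k(y)_k}{(q)_k(q)_{n-k}}.
$$
Apply this to the sum over $n_\ell$ in \eqref{Psi}, and then replace $n_i$ by $n_i+k$ for $i<\ell$. The two signs $(-1)^k$ cancel, and we obtain
$$
\Psi_\ell(y_1,\dots,y_\ell)=\sum_{k\geq0}\frac{(y_\ell)_k}{(q)_k}(y_1\cdots y_{\ell-1})^kq^{(\ell-1)\binom k2}\Psi_{\ell-1}(y_1q^k,\dots,y_{\ell-1}q^k).
$$
By induction, with $\nu_0=\infty$ and $\nu_\ell=0$,
\begin{equation}\label{multisum}
\Psi_\ell=(q;q^2)_\infty\sum_{\nu_1\geq\cdots\geq\nu_{\ell-1}\geq0}\ \prod_{i=1}^{\ell-1}\frac{y_i^{\nu_i}q^{\binom{\nu_i}2}}{(q)_{\nu_i-\nu_{i+1}}}\ \prod_{i=1}^\ell(y_iq^{\nu_i})_{\nu_{i-1}-\nu_i}.
\end{equation}
The last product is bounded, so the series converges absolutely.

Let $H$ be the group whose $p^i$-rank is $\nu_i$ for $1\leq i\leq\ell$. Then
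$$
|\aut H|=p^{\sum\nu_i^2}\prod_{i=1}^{\ell-1}(q)_{\nu_i-\nu_{i+1}},\qquad|\sym^2H|=p^{\sum\binom{\nu_i+1}2},\qquad x^m(H)=\prod_iy_i^{\nu_i}.
$$
So the first product in \eqref{multisum} is $x^m(H)|\sym^2H|/|\aut H|$. Finally, $e_j=i-1$ exactly when $\nu_i<j\leq\nu_{i-1}$. So the second product is $\prod_{j\geq1}(1-y_{e_j+1}q^{j-1})$.
\end{proof}

\noindent{\bf Examples.}\\
1- For the function $|G[p^\ell]|^\kappa$, all the $s_i$ equal $\kappa$ and the infinite product factors out:
\begin{equation}\label{pure}
\Delta_p(0,\dots,0,\kappa)=(p^{-1};p^{-2})_\infty\,(p^\kappa;p^{-1})_\infty\sum_{p^{\ell-1}H=0}\frac{|\sym^2H|\,|H|^\kappa}{|\aut H|}.
\end{equation}
For $\ell=1$, this is Euler's identity, and it amounts to the generating function of the Poonen--Rains law \cite{PR}. For $\ell=2$, the right-hand side is $(p^{-1};p^{-2})_\infty(p^{2\kappa};p^{-2})_\infty$.

\smallskip\noindent
2- For $\ell=2$ and $m_2=1$, only $\nu_1=0$ and $\nu_1=1$ contribute to \eqref{multisum}, and
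$$
\Delta_p(m_1,1)=(p^{-1};p^{-2})_\infty\,(p^{m_1};p^{-1})_\infty\bigl(1-(p^2+p)p^{m_1}\bigr).
$$
Thus Poonen's identity holds at $p$ for $m_1=-\log_p(p^2+p)$. Moreover $\Delta_p(\frac12,0)<0<\Delta_p(\frac12,1)$, so it also holds at $(\frac12,m_2)$ for some $m_2\in(0,1)$. Appending zeros gives non-integral solutions for every $\ell\geq2$.

\section{The remainder in the functional equation}\label{remainder}

We return to an arbitrary base $0<q<1$ and set
$$
D_\ell(u,s)=F_\ell(-u,s)-q^{-u|s|}F_\ell(u,s),\qquad D_0=0.
$$
By \eqref{MF}, the differences of the two sides in (a) and (b) are the values of $D_\ell(u,s)$ at $q=p^{-1}$ and at $q=p^{-2}$.

If $u\in\N$, the terms of $F_\ell(-u,s)$ with $r_\ell<u$ vanish. Replacing each $r_i$ by $r_i+u$ then gives $F_\ell(-u,s)=q^{-u|s|}F_\ell(u,s)$. This relation is symmetric in $\pm u$, so
\begin{equation}\label{integer}
D_\ell(u,s)=0\qquad(u\in\Z,\ s\in\C^\ell).
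\end{equation}

\subsection{An integral}
Assume now that $u\in\R\setminus\Z$ and $s\in\R^\ell$. Write
$$
z=q^u,\qquad y=q^{-s_\ell},\qquad b=y/z=q^{-u-s_\ell}.
$$
Put $\Phi=1$ if $\ell=1$. Otherwise put, with $r_\ell=0$,
$$
\Phi(t)=\sum_{r_1\geq\cdots\geq r_{\ell-1}\geq0}(-tq^{r_{\ell-1}+1})_\infty\prod_{i=1}^{\ell-1}\frac{q^{r_i(r_i-u-s_i)}}{(q)_{r_i-r_{i+1}}}.
$$
The function $\Phi$ is entire, is positive for $t\geq0$, and satisfies $\Phi(t)=O\bigl((-q|t|)_\infty\bigr)$. By \eqref{defF},
\begin{equation}\label{FPhi}
F_{\ell-1}(v-u,s'+v)=\Phi(-q^{v-u})\qquad(v\in\R).
\end{equation}
Define
$$
f(t)=\frac{\Phi(t)}{(-zt)_\infty(-b/t)_\infty},\qquad J_\ell(u,s)=(q)_\infty\,b^u\int_0^\infty t^{-u-1}f(t)\,dt.
$$

\begin{lemma}\label{integral}
We have $0<J_\ell(u,s)<\infty$ and $q^{\binom{k+1}2}z^k\Phi(-q^{-k}/z)=O(q^k)$ as $k\to\infty$. Moreover,
$$
\sum_{k\geq0}c_k(y)z^{-k}\Phi(-bq^k)-\sum_{k\geq0}c_k(y)z^{k-s_\ell}\Phi(-q^{-k}/z)=\frac{\sin\pi u}\pi\,(y)_\infty J_\ell(u,s).
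$$
\end{lemma}

\begin{proof}
For $w\neq0$ and $N\in\N$, we have
$$
(wq^{-N})_\infty=(-w)^Nq^{-\binom{N+1}2}(q/w)_N(w)_\infty.
$$
Its modulus is thus of exact order $|w|^Nq^{-\binom{N+1}2}$ if $w\notin q^\Z$. This gives the bound on $\Phi(-q^{-k}/z)$.

Choose $\rho>0$ with $\rho z\notin q^\Z$ and $b/\rho\notin q^\Z$. We use the same estimate and the inequality $|(w)_\infty|\geq|(|w|)_\infty|$. They show that, on the positive axis and on the circles $|t|\in\rho q^\Z$, the quantity $|t|^{-u}|f(t)|$ is $O(|t|^{-1})$ at infinity and $O(|t|)$ at zero. In particular the integral converges, and it is positive. The bounds for the two series and for the integral are locally uniform in $s_\ell$. By continuity, we may therefore assume that $s_\ell\notin\N$.

The poles of $f$ in $\C^*$ are then simple. They lie among the points $-\tau$, where $\tau=q^{-k}/z$ or $\tau=bq^k$, with $k\in\N$. Integrate $(-t)^{-u-1}f(t)$ along a keyhole contour around the positive axis, bounded by two of the above circles. The contributions of the circles tend to $0$, and we get
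$$
\int_0^\infty t^{-u-1}f(t)\,dt=-\frac\pi{\sin\pi u}\sum_\tau\tau^{-u-1}\res_{t=-\tau}f(t).
$$
For both families of poles, one of the two infinite products in $f$ takes the value $(yq^k)_\infty$. The nonvanishing factors of the other have product $(-1)^kq^{-\binom{k+1}2}(q)_k(q)_\infty$. The vanishing factor has derivative $1/\tau$ in the first family and $-1/\tau$ in the second. Hence
$$
\tau^{-1}\res_{t=-\tau}f(t)=\pm\frac{c_k(y)\Phi(-\tau)}{(q)_\infty(y)_\infty},
$$
with the sign $+$ for $\tau=q^{-k}/z$ and $-$ for $\tau=bq^k$. In these two cases $b^u\tau^{-u}$ equals $z^{k-s_\ell}$ and $z^{-k}$ respectively. The formula follows.
\end{proof}

\noindent{\bf Remark.} For $\ell=1$, the function $F_1$ is Jackson's second modified $q$-Bessel function, up to an elementary factor, and $D_1$ is a $q$-analogue of the Bessel function $K_u$; see \cite{Ism,OR}. Integrals of the above kind go back to Ramanujan \cite{Ask}.

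\subsection{A recurrence and proof of Theorem~\ref{sign}}
For $u\in\R\setminus\Z$, put
$$
K_\ell(u,s)=\frac\pi{\sin\pi u}D_\ell(u,s).
$$

\begin{proposition}\label{main}
For $u\in\R\setminus\Z$ and $s\in\R^\ell$, we have
\begin{equation}\label{recK}
K_\ell(u,s)=\sum_{k\geq0}\frac{(y)_k}{(q)_k}\,q^{\binom{k+1}2+u(k-s_\ell)}K_{\ell-1}(u+k,s'-k)+(y)_\infty J_\ell(u,s),
\end{equation}
and $q^{\binom{k+1}2+uk}K_{\ell-1}(u+k,s'-k)=O(q^k)$ as $k\to\infty$.
\end{proposition}

\begin{proof}
By \eqref{FPhi} with $v=-k$,
\begin{equation}\label{step}
q^{-(u+k)|s'-k|}F_{\ell-1}(u+k,s'-k)=\Phi(-q^{-k}/z)-D_{\ell-1}(u+k,s'-k),
\end{equation}
where $|s'-k|=\sum_{i<\ell}(s_i-k)$. Since $F_{\ell-1}(u+k,s'-k)$ is bounded in $k$, the left-hand side is $O(q^{(\ell-1)k^2+O(k)})$. With Lemma~\ref{integral}, this proves the estimate. Next,
$$
-u|s|+uk+k\sum_{i<\ell}(u+k-s_i)=u(k-s_\ell)-(u+k)|s'-k|.
$$
So \eqref{R1} and \eqref{step} give
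$$
q^{-u|s|}F_\ell(u,s)=\sum_{k\geq0}c_k(y)z^{k-s_\ell}\bigl(\Phi(-q^{-k}/z)-D_{\ell-1}(u+k,s'-k)\bigr).
$$
On the other hand, \eqref{R2} at $-u$ and \eqref{FPhi} with $v=k-s_\ell$ give
$$
F_\ell(-u,s)=\sum_{k\geq0}c_k(y)z^{-k}\Phi(-bq^k).
$$
Subtract the two formulas and apply Lemma~\ref{integral}. The sign $(-1)^k$ in $c_k(y)$ cancels against $\sin\pi(u+k)=(-1)^k\sin\pi u$, and we obtain \eqref{recK}.
\end{proof}

If $m\in\N^\ell$, then $(y)_k=0$ for $m_\ell<k\leq\infty$. For $k\leq m_\ell$, the vector $s'-k$ corresponds to $(m_1,\dots,m_{\ell-2},m_{\ell-1}+m_\ell-k)\in\N^{\ell-1}$. By induction on $\ell$ and analytic continuation in $u$, we conclude that
\begin{equation}\label{natural}
D_\ell(u,s)=0\qquad(u\in\C,\ m\in\N^\ell).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{sign}]
We show by induction on $\ell$ that $(-1)^aK_\ell(u,s)>0$ for all $q\in(0,1)$ and $u\in\R\setminus\Z$. For $0\leq k\leq\infty$, the product $(y)_k$ is nonzero and has sign $(-1)^{\min(a,k)}$. The coordinates of $s'-k$ lie in $I_{\max(a-k,0)}$. Hence every term of the series in \eqref{recK} has sign $(-1)^a$, or is zero if $\ell=1$. The term $(y)_\infty J_\ell(u,s)$ is nonzero and also has sign $(-1)^a$. This proves the claim.

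For the last assertion, take $u=\frac12$ and $s_1=\cdots=s_\ell=\kappa$. The intervals $I_a$ cover $\R\setminus\N$, and the case $\kappa\in\N$ is \eqref{natural}.
\end{proof}

\section{Vanishing of the remainder and proof of Theorem~\ref{classification}}\label{vanishing}

In general the terms of \eqref{recK} have different signs. We show that, as $q\to1$, terms of one sign dominate. The argument compares terms one by one with those of a positive recurrence.

\subsection{A positive majorant}
Fix $u\in\R\setminus\Z$ and $s\in\R^\ell$. For $1\leq i\leq\ell$ and $n\in\N$, let $K_{i,n}$ and $J_{i,n}$ be the values of $K_i$ and $J_i$ at $\bigl(u+n,(s_1-n,\dots,s_i-n)\bigr)$. Put $K_{0,n}=0$. Writing $\xi=n-s_i$, the recurrence \eqref{recK} reads
\begin{equation}\label{recKin}
K_{i,n}=\sum_{k\geq0}\frac{(q^\xi)_k}{(q)_k}\,q^{\binom{k+1}2+(u+n)(k+\xi)}K_{i-1,n+k}+(q^\xi)_\infty J_{i,n}.
\end{equation}
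In the definition of $J_{i,n}$, neither $\Phi$ nor $b=q^{-u-s_i}$ depends on $n$. Passing from $n$ to $n+1$ multiplies the integrand, including its prefactor, by $b(1+q^{u+n}t)/t\geq q^\xi$. Hence
\begin{equation}\label{Jineq}
J_{i,n}\leq q^{-\xi}J_{i,n+1}.
\end{equation}

Let $\langle v\rangle=1-q^v$ if $v>0$, and $\langle v\rangle=1-q$ if $v\leq0$. Put $\langle v\rangle_k=\prod_{0\leq j<k}\langle v+j\rangle$. Define $L_{0,n}=0$ and $L_{i,n}=\sum_{0\leq k\leq\infty}T_{i,n}(k)$, where
$$
T_{i,n}(k)=\frac{\langle\xi\rangle_k}{(q)_k}\,q^{\binom{k+1}2+(u+n)(k+\xi)}L_{i-1,n+k}\quad(k\in\N),\qquad T_{i,n}(\infty)=\langle\xi\rangle_\infty J_{i,n}.
$$
Fix $N_0\in\N$ larger than all the $s_i$. By induction on $i$, we have $L_{i,n}=K_{i,n}$ for $n\geq N_0$. The estimate in Proposition~\ref{main} then shows that $0<L_{i,n}<\infty$ for all $i\geq1$ and all $n$. Finally, put
$$
\theta(v)=\prod_{j\in\N,\ v+j\leq0}(v+j).
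$$
This finite product vanishes exactly when $-v\in\N$.

\begin{lemma}\label{limit}
For fixed $i\geq1$ and $n\in\N$, as $q\to1$,
$$
L_{i,n}=o(L_{i,n+1})\qquad\text{and}\qquad K_{i,n}=\bigl(\theta(n-s_i)+o(1)\bigr)L_{i,n}.
$$
\end{lemma}

\begin{proof}
We use induction on $i$. First, for each fixed $N\in\N$,
\begin{equation}\label{head}
\sum_{k<N}T_{i,n}(k)=o(L_{i,n}).
\end{equation}
Indeed, these terms vanish if $i=1$. If $i\geq2$, the coefficient of $L_{i-1,n+k}$ in $T_{i,n}(k)$ has a finite positive limit as $q\to1$. The induction hypothesis then gives $T_{i,n}(k)=o(T_{i,n}(k+1))$ for each fixed $k$.

Next, the definitions and \eqref{Jineq} give
$$
T_{i,n}(k)=\frac{\langle\xi\rangle q^{-\xi}}{1-q^k}\,T_{i,n+1}(k-1)\quad(1\leq k<\infty),\qquad T_{i,n}(\infty)\leq\langle\xi\rangle q^{-\xi}\,T_{i,n+1}(\infty).
$$
Let $N\geq1$. Summing over $N\leq k\leq\infty$ and using \eqref{head}, we obtain
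$$
\limsup_{q\to1}\frac{L_{i,n}}{L_{i,n+1}}\leq\lim_{q\to1}\frac{\langle\xi\rangle q^{-\xi}}{1-q^N}\leq\frac{\max(\xi,1)}N.
$$
As $N$ is arbitrary, the first assertion follows.

For $N_0\leq k\leq\infty$, the term of index $k$ in \eqref{recKin} is exactly $\theta_q\,T_{i,n}(k)$, where
$$
\theta_q=\prod_{j\in\N,\ \xi+j\leq0}\frac{1-q^{\xi+j}}{1-q}\longrightarrow\theta(\xi).
$$
Here the term of index $\infty$ means $(q^\xi)_\infty J_{i,n}$. For $k<N_0$, the term of index $k$ is $O(T_{i,n}(k))$ by the induction hypothesis. The second assertion now follows from \eqref{head}.
\end{proof}

\begin{proposition}\label{nonzero}
If $u\in\R\setminus\Z$ and $m\in\R^\ell\setminus\N^\ell$, then $D_\ell(u,s;q)\neq0$ for all $q$ close enough to $1$.
\end{proposition}

\begin{proof}
Let $h$ be the largest index with $m_h\notin\N$. With the convention $s_{\ell+1}=0$, put $w=s_{h+1}\in\N$. If $i>h$ and $n\leq s_{i+1}$, then $s_i-n\in\N$. In that case \eqref{recKin} reduces to a finite combination of the $K_{i-1,n+k}$ with $n+k\leq s_i$. The coefficient of $K_{i-1,n+k}$ tends to $(-1)^k\binom{s_i-n}k$ as $q\to1$.

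Iterating from $i=\ell$ down to $i=h+1$, we get
$$
K_{\ell,0}=\sum_{n=0}^w\alpha_n(q)K_{h,n},
$$
where each $\alpha_n(q)$ has a finite limit $\alpha_n$. The number $\alpha_w$ is a nonempty sum of nonzero terms, all of sign $(-1)^w$, so $\alpha_w\neq0$. Since $w-s_h=-m_h$, Lemma~\ref{limit} gives
$$
K_{\ell,0}=\bigl(\alpha_w\theta(-m_h)+o(1)\bigr)L_{h,w}.
$$
Finally, $\theta(-m_h)\neq0$ because $m_h\notin\N$.
\end{proof}

\subsection{Back to prime numbers}

\begin{proof}[Proof of Theorem~\ref{classification}]
By \eqref{integer} and \eqref{natural}, (c) implies (a) and (b).

For the converse, expand $(q^{u+r_\ell+1})_\infty$ in \eqref{defF} by \eqref{qbin}, with index $j$, and expand all the denominators as power series in $q$. This gives
\begin{equation}\label{expansion}
F_\ell(u,s;q)=\sum_{r,j,e}A_{r,j,e}\;q^{\,e+\binom{j+1}2+j(u+r_\ell)+\sum_ir_i(r_i+u-s_i)},
\end{equation}
where $j,e\in\N$ and the integers $A_{r,j,e}$ do not depend on $u$, $s$ or $q$. For any complex $u$ and $s$, this series converges absolutely when $0<q<1$. Only finitely many of its exponents have real part below any given bound.

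Collecting equal exponents, write $D_\ell(u,s;q)=\sum_\gamma\delta_\gamma q^\gamma$. Suppose that some $\delta_\gamma$ is nonzero, and let $\gamma_0$ be the least real part of such a $\gamma$. Then, as $q\to0$,
\begin{equation}\label{leading}
D_\ell(u,s;q)=q^{\gamma_0}\bigl(P(\log q)+o(1)\bigr),\qquad P(t)=\sum_{\re\gamma=\gamma_0}\delta_\gamma\,e^{\mathrm it\im\gamma}.
\end{equation}

Assume first that $u$ and $m$ are real and that (c) fails. By Proposition~\ref{nonzero}, some $\delta_\gamma$ is nonzero. All exponents are real, so $P$ is a nonzero constant. Hence $D_\ell(u,s;q)\neq0$ for small $q$, which proves the assertion on finitely many primes.

Now let $u$ and $m$ be complex, and assume (a) or (b). We claim that all the $\delta_\gamma$ vanish. Otherwise \eqref{leading} shows that $P(-\log p)\to0$, or that $P(-2\log p)\to0$, as $p\to\infty$. The function $P$ is uniformly continuous, and the ratio of consecutive primes tends to $1$. So $P(t)\to0$ as $t\to-\infty$. This is impossible, since $|P|^2$ has the positive mean value $\sum_{\re\gamma=\gamma_0}|\delta_\gamma|^2$.

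For $\sigma\in\R$, define the $\R$-linear map $\phi\colon\C\to\R$ by $\phi(v)=\re v+\sigma\im v$. It satisfies $\phi(1)=1$, and the exponents in \eqref{expansion} are affine functions of $(u,s)$ with integer coefficients. Since all the $\delta_\gamma$ vanish, the identity $D_\ell=0$ remains true when $\phi$ is applied to every exponent. Thus, for all $q\in(0,1)$,
\begin{equation}\label{special}
F_\ell(-\phi(u),\phi(s);q)=q^{-\phi(u|s|)}F_\ell(\phi(u),\phi(s);q).
\end{equation}
A direct computation gives
$$
\phi(u|s|)=\phi(u)\phi(|s|)-(1+\sigma^2)\im u\,\im|s|.
$$
If $\im u\neq0$, choose $\sigma$ with $\phi(u)=0$. As $F_\ell(0,\phi(s);q)>0$, equation \eqref{special} forces $\phi(u|s|)=0$, and so $\im|s|=0$. Hence $\im u\,\im|s|=0$ in all cases.

For every $\sigma$, equation \eqref{special} therefore says that $D_\ell(\phi(u),\phi(s);q)=0$ for all $q$. By Proposition~\ref{nonzero}, either $\phi(u)\in\Z$ or $\phi(m)\in\N^\ell$. If (c) failed, each of these two conditions would hold for at most countably many $\sigma$. So (c) holds.

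Poonen's identity is the case $u=\frac12$ of (b).
\end{proof}

\section{Consequences on Selmer groups}\label{selmer}

\subsection{The heuristic model}
For an integer $n\geq2$, the $p$-parts for $p\mid n$ are independent in Delaunay's model. So $M_u^S(|G[n]|^\kappa)$ is the product of the averages $M_u^S(|G[p^\ell]|^\kappa)$ over the prime powers $p^\ell$ exactly dividing $n$. For $u\in\{0,1\}$ and real $\kappa$, these factors are positive. The inequalities of Theorem~\ref{sign} go in the same direction at every prime, so they can be multiplied.

\begin{corollary}\label{composite}
For every $n\geq2$, the number $M_0^S(|G[n]|^\kappa)-n^\kappa M_1^S(|G[n]|^\kappa)$ vanishes if $\kappa\in\N$. If $\kappa\in I_a$, it is nonzero and has sign $(-1)^a$.
\end{corollary}

Suppose that a proportion $\alpha$ of the curves have rank $0$ and that the others have rank $1$. The model predicts the average
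$$
\alpha M_0^S(|G[n]|^\kappa)+(1-\alpha)n^\kappa M_1^S(|G[n]|^\kappa)
$$
for $|\sel_n(E)|^\kappa$. By \cite{DJ1}, this does not depend on $\alpha$ when $\kappa\in\N$. By Corollary~\ref{composite}, any other single real moment determines $\alpha$.

\subsection{Quadratic twists}
Let $E/\Q$ be an elliptic curve with $E(\Q)[2]=0$, and let $E^d$ be its quadratic twist by a nonzero integer $d$. Then $\sel_{2^i}(E^d)=\sel_{2^\infty}(E^d)[2^i]$. Let $n_i(d)$ be the $2^i$-rank of this group. We use two theorems of Smith.
\begin{itemize}
\item The sequence $(n_i(d))_{i\geq1}$ has a limiting law as $d$ ranges over $0<|d|\leq X$ and $X\to\infty$ \cite[Theorem~1.5]{S1}. It is the Markov chain whose transition probability $\pi(j\mid n)$ is the probability that a uniform alternating $n\times n$ matrix over $\mathbb F_2$ has corank $j$. Its initial law is $\lim_n\frac12\bigl(\pi(j\mid2n)+\pi(j\mid2n+1)\bigr)$.
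\item For each $k\in\N$, the average of $|\sel_2(E^d)|^k$ over $0<|d|\leq X$ is bounded as $X\to\infty$; see \cite{S2}, and the statement in \cite[\S1.1]{KS}.
\end{itemize}

\begin{corollary}\label{twists}
For every $m\in\C^\ell$,
$$
\lim_{X\to\infty}\frac1X\sum_{0<|d|\leq X}(-1)^{n_1(d)}\prod_{i=1}^\ell|\sel_{2^i}(E^d)|^{m_i}=\Delta_2(m),
$$
where $\Delta_2(m)$ is given by Theorem~\ref{closed}. In particular, for real $\kappa$, the averages of $|\sel_{2^\ell}(E^d)|^\kappa$ over the twists of even and of odd $2$-Selmer rank agree if and only if $\kappa\in\N$. For $\kappa\in I_a$, the even average is the larger one exactly when $a$ is even.
\end{corollary}

\begin{proof}
Let $q=1/2$. The classical count of alternating matrices of given rank gives
$$
\pi(j\mid n)=\frac{q^{\binom j2}(q)_n}{(q)_j(q^2;q^2)_{(n-j)/2}}\qquad(j\leq n,\ j\equiv n\bmod2).
$$
The initial law is therefore $\frac12(q;q^2)_\infty\,q^{\binom j2}/(q)_j$. Multiplying these probabilities, we see that $(n_1(d),\dots,n_\ell(d))$ has the limiting law $\frac12W$, with $W$ as in \eqref{defW}.

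Since $1\leq|\sel_{2^i}(E^d)|\leq|\sel_2(E^d)|^i$, the second theorem of Smith shows that the summand is uniformly integrable. Its average over the $2\lfloor X\rfloor$ values of $d$ thus tends to $\frac12\Delta_2(m)$, by \eqref{Psi}. Each parity has density $\frac12$, so the last assertions follow from Theorem~\ref{sign}.
\end{proof}

\noindent{\bf Remark.} Theorem~\ref{classification} leaves open the following Diophantine question. Can $\Delta_p(m)$ vanish for some prime $p$ and some $m\in\Q^\ell\setminus\N^\ell$? For a given $m$, this happens for at most finitely many $p$. It never happens under the hypothesis of Theorem~\ref{sign}. We do not know the answer in general.

\end{document}
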